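\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\allowdisplaybreaks

\begin{document}
\title{Conversion Rates and Second-Order Asymptotics for Simulation under Unnormalized R\'enyi Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many independent samples from $Q$ can be simulated by a function of $k$ independent samples from $P$, when the error is an unnormalized R\'enyi divergence of order $\alpha$, taken in either direction or maximized over both. Yu and Tan conjectured that for $1<\alpha<\infty$ the optimal rate equals the rate $R^*$ for the normalized divergence. We prove this conjecture, and show that the error decays exponentially below $R^*$. We then determine the largest number of samples to second order, for every $\alpha\in(0,\infty]$, every error level, and every pair of non-uniform distributions on finite alphabets. If $R^*$ is the ratio of the Shannon entropies, this number is $R^*k+B\sqrt k+o(\sqrt k)$, where $B$ is given by a Gaussian problem. Otherwise it is $R^*k-\kappa\log k+O(1)$. Here $\kappa$ is explicit and does not depend on the error level, and it is zero unless the minimum defining $R^*$ is degenerate.
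\end{abstract}

\section{Introduction}

A function turns $k$ independent samples from $P$ into a string of length $n$. How large can $n$ be if this string is to pass for $n$ independent samples from $Q$? Under the total variation distance, the optimal ratio $n/k$ is $H(P)/H(Q)$ \cite{Han}. Kumagai and Hayashi \cite{KH} found the next term, of order $\sqrt k$, for the R\'enyi divergence of order $\frac12$. Yu and Tan \cite{YT} considered all orders. Above order one, rare strings matter, and the rate becomes a minimum of ratios of R\'enyi entropies. They determined this rate for divergences divided by $n$ at every order, and for unnormalized divergences at orders in $[0,1]\cup\{\infty\}$. For orders in $(1,\infty)$ they gave a lower bound for one direction of the divergence, and conjectured that the normalization makes no difference \cite[Sec.~V-A]{YT}.

Two neighboring problems are better understood.
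\begin{enumerate}
\item Uniform seed or target: These cases are resolvability \cite{HV} and intrinsic randomness \cite{VV}. For them the conjecture was proved in \cite[Thms.~7--12]{YT}. Second-order results for a uniform target appear in \cite{Hay,HT} and, for $f$-divergences with side information, in \cite{BCT}.
\item Majorization: The law of a function of $X$ majorizes the law of $X$. R\'enyi entropies govern exact majorization of large samples \cite{Jen,MPST}, and approximate majorization under the fidelity is known to second order \cite{KH,CTK}. The converse implication fails, so these results do not by themselves provide a function.
\end{enumerate}

\subsection{Main Contributions}
\begin{enumerate}
\item We prove the conjecture of Yu and Tan for all three of their measures (Theorem \ref{thm:rate}).
\item When the rate is below $H(P)/H(Q)$, we locate the largest output length up to a bounded number of symbols (Theorem \ref{thm:window}).
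\item When the rate equals $H(P)/H(Q)$, we find the limit of the optimal divergence on the scale $\sqrt k$ (Theorem \ref{thm:gauss}). This extends the result of \cite{KH} from order $\frac12$ to all positive orders. The extension to orders below one is routine. The work lies at the remaining orders, where exponentially rare strings can make the divergence unbounded.
\end{enumerate}

\subsection{Paper Outline}
The rest of this section fixes the notation, the problem and two mappings. Section \ref{sec:main} states the results, and Section \ref{sec:end} lists what remains open. The proofs are in the appendices.

\subsection{Notation and Information Measures}
Logarithms are natural. We write
\[
H_\gamma(P)=\frac{1}{1-\gamma}\log\sum_xP(x)^\gamma,\qquad
D_\alpha(S\|T)=\frac1{\alpha-1}\log\sum_yS(y)^\alpha T(y)^{1-\alpha},
\]
extended by continuity to $\gamma\in[-\infty,\infty]$ and $\alpha\in(0,\infty]$. For densities the sum is an integral. We use the facts that $D_\alpha$ satisfies data processing, is nondecreasing and left-continuous in $\alpha$, and is continuous on $(0,\alpha_0]$ if $D_{\alpha_0}$ is finite \cite{vEH}. Put $H=H_1$, and let $V(P)$ be the variance of $\log P(X)$ under $P$.

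\subsection{Problem Formulation and Result Summary}
The distributions $P$ and $Q$ have full support on finite alphabets $\mathcal X$ and $\mathcal Y$. \emph{Throughout, neither is uniform.} Write $p=P^k$, $q=Q^n$, $M=|\mathcal X|^k$ and $N=|\mathcal Y|^n$. For $f:\mathcal X^k\to\mathcal Y^n$, let $S$ be the law of $f(X^k)$ when $X^k\sim p$. The \emph{forward}, \emph{reverse} and \emph{max} measures are $D_\alpha(S\|q)$, $D_\alpha(q\|S)$, and the larger of the two. Fix one of them, and let $\sD(k,n)$ be its minimum over $f$. By data processing, $\sD$ is nondecreasing in $n$. For $0<\epsilon<\infty$ put
\[
n^*(k,\epsilon)=\max\{n:\sD(k,n)\le\epsilon\},\qquad
R_1=\frac{H(P)}{H(Q)},\qquad R_0=\frac{H_0(P)}{H_0(Q)}.
\]

For $\alpha\in(1,\infty]$ let $c=1-1/\alpha$. We define three \emph{branches}, each with an interval $I_i$ and two orders depending on $t\in I_i$:
\[
\begin{array}{c|c|c|c|l}
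i&I_i&\gamma&\beta&\text{active for}\\\hline
1&[0,1]&1/(1-ct)&1/(1-t)&\text{forward, max}\\
2&[0,\infty]&1/(1+t)&1/(1+ct)&\text{reverse, max}\\
3&[1/c,\infty]&1/(1-ct)&1/(1-t)&\text{max}
\end{array}
\]
With values at the endpoints taken by continuity, set
\begin{equation}
r_i(t)=\frac{H_\gamma(P)}{H_\beta(Q)},\qquad R^*=\min_{i\text{ active}}\ \min_{t\in I_i}r_i(t).\label{eq:R}
\end{equation}
A minimizer $(i,t)$ is called a \emph{critical point}. Note that $r_1(0)=r_2(0)=R_1$ and $r_2(\infty)=r_3(\infty)=R_0$. For $\alpha\le1$ set $R^*=R_1$, except that $R^*=\min\{R_0,R_1\}$ for the reverse and max measures of order one. By \cite[Thms.~4--6]{YT}, $R^*$ is the supremum of the rates $n/k$ at which $\frac1n\sD(k,n)\to0$. Our results are summarized by
\[
n^*(k,\epsilon)=\begin{cases}R^*k-\kappa\log k+O(1),&R^*<R_1,\\ R^*k+B\sqrt k+o(\sqrt k),&R^*=R_1.\end{cases}
\]

\subsection{Mappings}
List the inputs $x_1,\dots,x_M$ and the outputs $y_1,\dots,y_N$ in order of nonincreasing probability. Let $\cH$ be an initial segment of the inputs (the heavy ones), and $\cL$ a final segment of the outputs (the light ones).
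\begin{itemize}
\item Mapping 1 (Rank Matching): Send each $x_j\in\cH$ to $y_j$.
\item Mapping 2 (Inverse Transform, as in \cite{YT}): Let $s>0$ be a function on $\cL^c$ with total mass $p(\cH^c)$. Tile $[0,p(\cH^c))$ by half-open intervals in two ways, with lengths $p(x_j)$, $x_j\notin\cH$, and with lengths $s(y_j)$, $y_j\notin\cL$, both in order of the index. Send each input to the output whose interval contains its left endpoint.
\end{itemize}
Suppose that for some $\zeta\in(0,1)$,
\begin{equation}
p\{x\notin\cH:p(x)>\zeta s(y_j)\}\le\sum_{l<j}s(y_l)\qquad\text{for all }y_j\notin\cL.\label{eq:IT}
\end{equation}
Then every input interval that meets the interval of $y\notin\cL$ has length at most $\zeta s(y)$. So Mapping 2 gives $y$ a run of consecutive inputs, each of mass at most $\zeta s(y)$, whose total mass is within $\zeta s(y)$ of $s(y)$.

\section{R\'enyi Distribution Approximation}\label{sec:main}

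Each statement below holds for each of the three measures.

\subsection{Unnormalized Conversion Rates}
\begin{thm}[Conversion Rates]\label{thm:rate}
Let $1<\alpha<\infty$ and $n=\lceil kR\rceil$ with $R>0$. There is $\eta>0$ such that, for large $k$,
\[
\sD(k,n)\le e^{-\eta k}\ \text{ if }R<R^*,\qquad \sD(k,n)\ge\eta k\ \text{ if }R>R^*.
\]
In particular, the unnormalized and normalized conversion rates are equal.
\end{thm}
\begin{rem}
The second inequality is due to \cite{YT}. Together with their results for the other orders and for uniform distributions, the first inequality settles their conjecture in full.
\end{rem}

\subsection{Rates below the Shannon Ratio}
Suppose $R^*<R_1$ and $1<\alpha<\infty$. We will see that there are finitely many critical points. At one that lies in the interior of its interval, the analytic function $r_i-R^*$ has a zero of some even order $2d$. Define
\begin{equation}
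\kappa=\max\frac{d-1}{2d\,(\alpha-1)\,t\,H_\beta(Q)},\label{eq:kappa}
\end{equation}
where the maximum is over these interior critical points. Put $\kappa=0$ if there are none, and also if $\alpha\in\{1,\infty\}$. Thus $\kappa=0$ unless $r_i''$ vanishes at an interior critical point.

\begin{thm}[Bounded Window]\label{thm:window}
Let $\alpha\in[1,\infty]$ and $R^*<R_1$. As $k\to\infty$,
\[
\sD(k,n)\to\begin{cases}0,&\text{if }R^*k-\kappa\log k-n\to+\infty,\\ \infty,&\text{if }R^*k-\kappa\log k-n\to-\infty.\end{cases}
\]
Hence $n^*(k,\epsilon)=R^*k-\kappa\log k+O(1)$ for every $\epsilon\in(0,\infty)$.
\end{thm}

\subsection{Rates Equal to the Shannon Ratio}
For $b\in\mathbb R$, let $F_P$ and $F_Q$ be the distribution functions of the normal laws $\mathcal N(0,V(P))$ and $\mathcal N(bH(Q),R_1V(Q))$. Let $\hat\ell_b$ be the least concave majorant of $\ell_b=F_P\circ F_Q^{-1}$ on $[0,1]$. Its right derivative $h_b$ is a nonincreasing probability density on $(0,1)$. It is positive, because $\hat\ell_b<1$ on $[0,1)$. Writing $1$ for the uniform density, define
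\[
G(b)=D_\alpha(h_b\|1),\qquad D_\alpha(1\|h_b),\qquad\text{or the larger of the two,}
\]
according to the measure.

Suppose $R^*=R_1$. For $\alpha>1$, call the problem \emph{regular} if every critical point has $t=0$ and $r_i'(0)>0$. For $\alpha\le1$, call it regular except for the reverse and max measures of order one with $R_0=R_1$.

\begin{thm}[Gaussian Window]\label{thm:gauss}
Let $\alpha\in(0,\infty]$, $R^*=R_1$ and $n=R_1k+b\sqrt k+o(\sqrt k)$. If $b<0$ or the problem is regular, then $\sD(k,n)\to G(b)<\infty$. If $b>0$ and the problem is not regular, then $\sD(k,n)\to\infty$.
\end{thm}

\begin{cor}[Second-Order Rate]\label{cor}
Let $R^*=R_1$ and $0<\epsilon<\infty$. Then $b_\epsilon=\sup\{b:G(b)\le\epsilon\}$ is finite, and
\[
n^*(k,\epsilon)=R_1k+B\sqrt k+o(\sqrt k),
\]
where $B=b_\epsilon$ if the problem is regular and $B=\min\{b_\epsilon,0\}$ otherwise.
\end{cor}

\begin{rem}
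The density $h_b$ does not depend on $\alpha$. It is the optimizer that Kumagai and Hayashi \cite{KH} found for order $\frac12$. Put $\nu=V(P)/(R_1V(Q))$ and $\chi=F_P'/F_Q'$. Since $\log\chi$ is quadratic, $\ell_b$ has at most one inflection point, and
\[
h_b(F_Q(z))=\begin{cases}
\chi(\min\{z,z_0\}),\quad \chi(z_0)=\frac{1-F_P(z_0)}{1-F_Q(z_0)},&\nu>1,\\
\chi(\max\{z,z_0\}),\quad \chi(z_0)=\frac{F_P(z_0)}{F_Q(z_0)},&\nu<1.
\end{cases}
\]
For $\nu=1$ we have $h_b\circ F_Q=\chi$ if $b>0$, and $h_b=1$ otherwise. Also $r_1'(0)$ has the sign of $1-c\nu$, and $r_2'(0)$ has the sign of $\nu-c$.
\end{rem}

\begin{rem}
Take $P=Q$, the forward measure and $\alpha<\infty$. The problem is regular, and
\[
n^*(k,\epsilon)=k+\frac{\sqrt{2\epsilon V(P)/\alpha}}{H(P)}\sqrt k+o(\sqrt k).
\]
At $\alpha=\frac12$ this is the cloning formula of \cite{KH}.
\end{rem}

The code behind these results has three steps. The heaviest inputs are matched by rank, and all other inputs go through the inverse transform. Then, if the reverse divergence matters, a sparse set of inputs is redirected to the lightest outputs. The type-based codes of \cite{YT} also treat rare strings separately, but lose factors polynomial in $k$. We avoid this loss by estimating the $j$-th largest probability up to a constant factor. The factors $\sqrt k$ coming from $p$ and from $q$ then cancel, and the cost of the rare strings is a sum over values of $t$ spaced about $1/\sqrt k$ apart. H\"older's inequality gives a matching converse.

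\section{Concluding Remarks}\label{sec:end}
The rate $R^*$ of Yu and Tan is the conversion rate with or without normalization. Its second-order correction depends on where, and how flatly, the minimum in \eqref{eq:R} is attained.

\subsection{Open Problems}
We have not determined the best exponent $\eta$ in Theorem \ref{thm:rate}, nor the behavior of $\sD$ inside the bounded window of Theorem \ref{thm:window}. In the non-regular case, Theorem \ref{thm:gauss} leaves out $b=0$; this does not affect Corollary \ref{cor}. Our second-order results do not cover uniform $P$ or $Q$.

\appendices

\section{Preliminaries for the Proofs}
We take $k$ large and keep $n/k$ in a compact subset of $(0,\infty)$. The letter $C$ denotes large constants that may change from line to line. They do not depend on $k$ or on the parameters $t,u,v,K,T$ below. For $\alpha>1$ and finite $t\in I_i$, put
\[
\Delta_i(t)=t\,[kH_\gamma(P)-nH_\beta(Q)]=tH_\beta(Q)\,[kr_i(t)-n].
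\]
Note that $1/C\le H_\beta(Q)\le C$.

\subsection{Counting Strings of Given Probability}
For $\pi\in\{p,q\}$ and real $u\ne0$, define
\[
\Lambda_\pi(u)=u\log\sum_z\pi(z)^{1/u}=(u-1)H_{1/u}(\pi),\qquad \pi_u=\pi^{1/u}e^{-\Lambda_\pi(u)/u}.
\]
Let $m_\pi(u)$ and $\sigma^2(u)$ be the mean and variance of $\log\pi$ under the tilted distribution $\pi_u$. Differentiation gives
\[
\Lambda_\pi'=H(\pi_u),\qquad m_\pi=\Lambda_\pi-u\Lambda'_\pi,\qquad \Lambda_\pi''=\sigma^2/u^3,\qquad m_\pi'=-\sigma^2/u^2.
\]
The single-letter distribution is not uniform, so $kC^{-1-1/|u|}\le\sigma^2(u)\le Cke^{-1/(C|u|)}$. In particular,
\begin{equation}
|\Lambda_\pi''(u)|\le Ck(1+|u|)^{-3},\qquad \Lambda_\pi''(0\pm)=0.\label{eq:curv}
\end{equation}
At $u=0$ we use one-sided limits.

Under $\pi_u$, $\log\pi$ is a sum of bounded i.i.d.\ variables. By the Berry--Esseen theorem, its distribution function is within $C/\sigma(u)$ of the normal one with the same mean and variance. Hence there is a constant $L_0\ge1$ such that, for every interval $I$ and every $L\ge L_0$,
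\begin{align}
\pi_u\{\log\pi\in I\}&\le C^{1+1/|u|}(1+|I|)/\sqrt k,\label{eq:up}\\
\pi_u\{|\log\pi-m_\pi(u)|\le L\}&\ge C^{-1}\min\{1,L/\sqrt k\}.\label{eq:low}
\end{align}
For \eqref{eq:low}, use Chebyshev's inequality if $L\ge2\sigma$. Otherwise the normal probability is at least $L/(10\sigma)$, which is more than twice the Berry--Esseen error once $L_0$ is large. Both bounds also hold for the tilt $1/u=0$.

Put $w(u)=\max\{1,\sqrt k/(1+|u|)\}$ and $U=\lceil\sqrt k\rceil-1$. The next lemma is a uniform estimate of Bahadur--Rao type \cite{BR}; compare \cite[Lemma 47]{PPV}.

\begin{lem}\label{lem:count}
(a) If $\pi_u(z')\ge\pi_u(z)$ for at least $j$ strings $z'$, then $\pi_u(z)\le C^{1+1/|u|}/(jw(u))$.

(b) There is a constant $C_0$ such that the window $W_\pi(u)=\{z:|\log\pi(z)-m_\pi(u)|\le L_0(1+|u|)\}$ contains at least
\[
J_\pi(u):=\frac{\exp\{\Lambda_\pi'(u)-L_0/|u|\}}{C_0\,w(u)}
\]
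strings. On each half-line, $J_\pi$ is continuous and strictly increasing in $|u|$, with $J_\pi(0\pm)=0$. Moreover $J_p(\pm U)\ge M/C_1$ for a constant $C_1$.
\end{lem}
\begin{IEEEproof}
(a) Group the strings $z'$ by $l=\lfloor\log(\pi_u(z')/\pi_u(z))\rfloor\ge0$. Within a group, $\log\pi$ ranges over an interval of length $|u|$. By \eqref{eq:up}, the group has $\pi_u$-mass at most $C^{1+1/|u|}/w(u)$. Each of its members has mass at least $e^l\pi_u(z)$. Sum the resulting bounds on the group sizes over $l$.

(b) By \eqref{eq:low}, the window has $\pi_u$-mass at least $1/(Cw(u))$. Each member has mass at most $\exp\{-\Lambda_\pi'(u)+L_0(1+1/|u|)\}$. Monotonicity holds because $\Lambda_\pi''$ has the sign of $u$. Finally, $w(\pm U)=1$, and integrating \eqref{eq:curv} from $\pm\infty$ gives $\Lambda_p'(\pm U)\ge\log M-C$.
\end{IEEEproof}

\subsection{The Cost of a Matched Pair}
To treat the branches together, we attach the following data to them.
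\[
\begin{array}{c|ccccc}
i&\pi&\rho&\theta&u&v\\\hline
1&p&q&\alpha&1-ct&1-t\\
2&q&p&\alpha&1+ct&1+t\\
3&q&p&1-\alpha&1-t&1-ct
\end{array}
\]
For $1<\alpha<\infty$, direct substitution gives
\begin{equation}
\theta u-1=(\theta-1)v\ge0,\qquad \theta\Lambda_\pi(u)+(1-\theta)\Lambda_\rho(v)=-(\alpha-1)\Delta_i(t).\label{eq:id}
\end{equation}
The \emph{rank} of a string under $\pi$ is its position in the ordered list. It is counted from the heavy end on branches 1 and 2, and from the light end on branch 3.

Let $\cG_i$ be the set of finite $t\in I_i$ for which $(U+1)/(1+|v|)$ is an integer. This grid has at most $U+1$ points, and they are at least $1/(U+1)$ apart. Let $15/\sqrt k\le t_0\le\frac12$. Given $t\ge t_0$ with $|v|\le U$, move $v$ toward zero until it first reaches a grid value. Denote the resulting parameters by $\tilde t,\tilde u,\tilde v$. This rounding increases $1/(1+|v|)$ by at most $1/(U+1)$, so at most doubles it. Therefore
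\begin{equation}
\tilde t\ge t_0/2,\qquad 1+|v|\le2(1+|\tilde v|),\qquad |v-\tilde v|\le(1+|v|)^2/\sqrt k.\label{eq:round}
\end{equation}

\begin{lem}\label{lem:pair}
Let $K\ge2$ and $0<|v|\le U$. Suppose $z$ has rank $j$ under $\pi$, $z'\in W_\rho(v)$, and $J_\rho(v)\le2Kj$. If $1<\alpha<\infty$ and $t\ge t_0$, then
\begin{equation}
\pi(z)^\theta\rho(z')^{1-\theta}\le K^{C(1+\tilde t)}\,\pi_{\tilde u}(z)\,e^{-(\alpha-1)\Delta_i(\tilde t)}.\label{eq:pair}
\end{equation}
If $\alpha=\infty$ and $i\in\{1,2\}$, then
\begin{equation}
\pi(z)/\rho(z')\le K^{C(1+t)}e^{-\Delta_i(t)}.\label{eq:pairinf}
\end{equation}
\end{lem}
\begin{IEEEproof}
Taylor's formula, with \eqref{eq:curv} and \eqref{eq:round}, gives $m_\rho(v)=\Lambda_\rho(\tilde v)-\tilde v\Lambda_\rho'(v)+O(1+|\tilde v|)$. Substitute $\Lambda'_\rho(v)=\log(C_0w(v)J_\rho(v))+L_0/|v|$ and use $|\tilde v|\le|v|$. This yields
\begin{equation}
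\log\rho(z')=\Lambda_\rho(\tilde v)-\tilde v\log\bigl(w(v)J_\rho(v)\bigr)+O(1+|\tilde v|).\label{eq:rho}
\end{equation}
Since $(\theta-1)\tilde v\ge0$, it follows that
\[
\rho(z')^{1-\theta}\le C^{1+|\tilde v|}\,e^{(1-\theta)\Lambda_\rho(\tilde v)}\bigl(2Kjw(v)\bigr)^{(\theta-1)\tilde v}.
\]
On the other side, $1/C\le|\tilde u|\le C(1+|v|)$, so Lemma \ref{lem:count}(a) gives $\pi_{\tilde u}(z)\le C/(jw(v))$. By \eqref{eq:id},
\[
\pi(z)^\theta=\pi_{\tilde u}(z)^{\theta\tilde u}e^{\theta\Lambda_\pi(\tilde u)}\le\pi_{\tilde u}(z)\,e^{\theta\Lambda_\pi(\tilde u)}\bigl(C/(jw(v))\bigr)^{(\theta-1)\tilde v}.
\]
In the product, the powers of $jw(v)$ cancel, and \eqref{eq:id} gives \eqref{eq:pair}.

For $\alpha=\infty$ we have $u=v>0$. Equation \eqref{eq:rho} also holds with $v$ in place of $\tilde v$, and Lemma \ref{lem:count}(a) gives $\pi(z)\le C^{1+v}(jw(v))^{-v}e^{\Lambda_\pi(v)}$. Divide, and use $\Lambda_\pi(v)-\Lambda_\rho(v)=-\Delta_i(t)$.
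\end{IEEEproof}

\section{Converse Bounds}
For $\alpha\ge1$ the reverse divergence is infinite unless $f$ is onto. So for the reverse and max measures,
\begin{equation}
\sD(k,n)=\infty\quad\text{if }n>R_0k.\label{eq:onto}
\end{equation}
The first part of the next lemma is a finite-length form of converses in \cite{YT}. Related inequalities between R\'enyi entropies and divergences appear in \cite{IP}.

\begin{lem}\label{lem:holder}
Let $\alpha>1$ and let branch $i$ be active. Then $\sD(k,n)\ge-\Delta_i(t)$ for every finite $t\in I_i$. If $\alpha<\infty$ and $I$ is a compact subset of the interior of $I_i$, there is a constant $C_I$ such that
\begin{equation}
e^{(\alpha-1)\sD(k,n)}\ge C_I^{-1}\sum_{l}e^{-(\alpha-1)\Delta_i(t_l)}\label{eq:sumconv}
\end{equation}
whenever the points $t_l\in I$ are at least $C_I/\sqrt k$ apart.
\end{lem}
\begin{IEEEproof}
Let $\alpha<\infty$ and let $t$ be interior. By \eqref{eq:id} and H\"older's inequality, nonnegative $A$ and positive $A'$ satisfy
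\[
\Bigl(\sum A^{1/u}\Bigr)^{\theta u}\le\Bigl(\sum A^\theta A'^{\,1-\theta}\Bigr)\Bigl(\sum A'^{\,1/v}\Bigr)^{(\theta-1)v},
\]
where $A$ is taken to be positive if $u<0$. Let $E$ be a set of strings in the domain of $\pi$.

On branch 1, take $A'=q$ and $A=S_E$, the image under $f$ of $p$ restricted to $E$. Since $1/u>1$, we have $\sum S_E^{1/u}\ge\sum_Ep^{1/u}$.

On branches 2 and 3 we may assume that $f$ is onto. Take $A=q$ and $A'=S$, and sum over $E$. Since $1/v<1$, we have $\sum S^{1/v}\le\sum p^{1/v}$.

In each case \eqref{eq:id} gives
\begin{equation}
\sum A^\theta A'^{\,1-\theta}\ge\pi_u(E)^{\theta u}e^{-(\alpha-1)\Delta_i(t)}.\label{eq:local}
\end{equation}
Taking $E$ to be the whole domain proves the first claim. The endpoints and $\alpha=\infty$ follow by passing to limits.

For the second claim, let $E_l=\{|\log\pi-m_\pi(u_l)|\le C\sqrt k\}$, where $u_l$ corresponds to $t_l$. By Chebyshev's inequality, $\pi_{u_l}(E_l)\ge\frac12$ for a suitable $C$. On $I$ the derivative $m_\pi'$ has constant sign and size of order $k$, so these sets are disjoint if $C_I$ is large. Add the inequalities \eqref{eq:local}, using $S^\alpha\ge\sum_lS_{E_l}^\alpha$ on branch 1.
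\end{IEEEproof}

From now on put $a=kH(P)$, $\imath_\pi=-\log\pi$ and $Z_\pi=(\imath_\pi-a)/\sqrt k$. If $n=R_1k+b\sqrt k+o(\sqrt k)$, the laws of $Z_p$ under $p$ and of $Z_q$ under $q$ converge to $F_P$ and $F_Q$.

\begin{lem}\label{lem:gconv}
If $n=R_1k+b\sqrt k+o(\sqrt k)$, then $\liminf\sD(k,n)\ge G(b)$ for every $\alpha\in(0,\infty]$.
\end{lem}
\begin{IEEEproof}
Let $\Psi_k(u)$ be the integral over $[0,u]$ of the nonincreasing rearrangement of $S/q$ under $q$. It is concave, increases from $0$ to $1$, and satisfies $S(E)\le\Psi_k(q(E))$. The set $E=f(\{Z_p\le z\})$ has at most $e^{a+z\sqrt k}$ elements. Hence, for every $\delta>0$,
\[
q(E)\le q\{Z_q\le z+\delta\}+e^{-\delta\sqrt k},\qquad S(E)\ge p\{Z_p\le z\}.
\]
It follows that $\liminf\Psi_k\ge\ell_b$. A lower limit of concave functions is concave, so $\liminf\Psi_k\ge\hat\ell_b$.

We claim that for every lower semicontinuous convex $\phi:[0,\infty)\to[0,\infty]$,
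\begin{equation}
\liminf_k\int_0^1\phi(\Psi_k')\ge\int_0^1\phi(h_b).\label{eq:kar}
\end{equation}
Divide $[0,1]$ into $l$ equal cells. By Jensen's inequality, averaging $\Psi_k'$ on each cell does not increase the left side. Every limit point of the vector of averages majorizes the vector of averages of $h_b$. So the left side is at least the integral of $\phi$ of the averaged $h_b$. Let $l\to\infty$ and apply Fatou's lemma to obtain \eqref{eq:kar}.

For finite $\alpha$, take
\begin{equation}
\phi(x)=\frac{x^\theta-1-\theta(x-1)}{\theta(\theta-1)},\label{eq:phi}
\end{equation}
with $\theta=\alpha$ for the forward direction and $\theta=1-\alpha$ for the reverse one, and with limits taken at $\theta\in\{0,1\}$. Each divergence is a continuous increasing function of the corresponding integral. The case $\alpha=\infty$ follows by letting $\alpha\to\infty$.
\end{IEEEproof}

\section{The Code}\label{app:code}
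The code depends on $t_0\in[15/\sqrt k,\frac12]$, an integer $K\ge4$, and $\zeta\in(0,\frac14]$. It also depends on $\cH,\cL,s$, which must satisfy \eqref{eq:IT} and
\begin{equation}
|\cH|\le J_q(1-t_0),\qquad \log q(y)<m_p(1+t_0)\ \text{ for }y\in\cL.\label{eq:cond}
\end{equation}
To verify \eqref{eq:cond} we will use the bounds
\begin{equation}
\log J_q(1-t_0)\ge nH(Q)-C_2kt_0-C\log k,\qquad m_p(1+t_0)\ge-a-C_2kt_0,\label{eq:slope}
\end{equation}
which follow from \eqref{eq:curv} for a constant $C_2$.

Step 1 is Mapping 1, and Step 2 is Mapping 2. For the forward measure, and for $\alpha<1$, this is the whole code. Otherwise we require
\begin{equation}
2KN\le M/C_1\label{eq:room}
\end{equation}
and add Step 3. Call the inputs $x_K,x_{2K},\dots$ \emph{reserved}. Step 3 redirects some of them to $\cL$. In a run of Step 2, each reserved input except the first is preceded by $K-1$ unreserved inputs of the run, all at least as heavy. So, whichever reserved inputs are redirected,
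\begin{equation}
S(y)\ge(1-1/K-2\zeta)\,s(y)\qquad\text{for }y\notin\cL.\label{eq:keep}
\end{equation}

Write $\|\cdot\|_\alpha$ for the norm of $L^\alpha(q)$, so that $D_\alpha(S\|q)=c^{-1}\log\|S/q\|_\alpha$. Extend $s$ by zero on $\cL$. With a sufficiently large constant $C$, put
\[
\Sigma_i=\sum_{t\in\cG_i,\ t\ge t_0/2}K^{C(1+t)}e^{-(\alpha-1)\Delta_i(t)},\qquad \Xi=Cq(\cL)+e^{-k/C}.
\]

\begin{lem}\label{lem:code}
Let $1<\alpha<\infty$ and $nH(Q)\le a+o(k)$. After Steps 1 and 2,
\[
\|S/q\|_\alpha\le(1+\zeta)\|s/q\|_\alpha+\Sigma_1^{1/\alpha}.
\]
Under \eqref{eq:room}, Step 3 can be performed so that
\begin{align*}
\|S/q\|_\alpha&\le(1+\zeta)\|s/q\|_\alpha+\Sigma_1^{1/\alpha}+(\Sigma_2+\Sigma_3+\Xi)^{1/\alpha},\\
\sum q^\alpha S^{1-\alpha}&\le(1-1/K-2\zeta)^{1-\alpha}\sum_{\cL^c}q^\alpha s^{1-\alpha}+\Sigma_2+\Xi.
\end{align*}
\end{lem}
\begin{IEEEproof}
For $x_j\in\cH$, \eqref{eq:cond} gives $v\in(0,1-t_0]$ with $J_q(v)=j$. The window $W_q(v)$ has at least $j$ elements, so $y_j$ is at least as heavy as its lightest element. Thus \eqref{eq:pair} on branch 1 bounds $p(x_j)^\alpha q(y_j)^{1-\alpha}$. For each grid point, the factors $\pi_{\tilde u}(x_j)$ sum to at most one. Hence $\sum_{x_j\in\cH}p(x_j)^\alpha q(y_j)^{1-\alpha}\le\Sigma_1$, and Minkowski's inequality proves the first claim.

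We now define Step 3. Let $y=y_j\in\cL$ and $j'=N+1-j$. By \eqref{eq:room} there are $v_+\in(0,U]$ and $v_-\in[-U,0)$ with
\[
J_p(v_+)=2Kj,\qquad J_p(v_-)=2Kj'.
\]
The function $m_p$ decreases on each half-line, its values on the negative half-line lie below those on the positive one, and $m_p(U)-m_p(-U)\le C\sqrt k$. Choose $v=v(y)$ as follows.
\begin{enumerate}
\item[(i)] If $\log q(y)>m_p(v_+)$, take $v=v_+$. By \eqref{eq:cond}, $v>1+t_0$.
\item[(ii)] If $\log q(y)<m_p(v_-)$, take $v=v_-$.
\item[(iii)] Otherwise take $v\in[-U,v_-]\cup[v_+,U]$ with $m_p(v)=\log q(y)$. If there is no such $v$, then $m_p(-U)<\log q(y)<m_p(U)$, and we take $v=U$.
\end{enumerate}
In every case $W_p(v)$ consists of at least $2K\min\{j,j'\}$ consecutive inputs, so it contains at least $2\min\{j,j'\}$ reserved ones. Go through $\cL$ in order of increasing $\min\{j,j'\}$. Fewer than $2\min\{j,j'\}$ outputs precede $y$, so its window contains a reserved input $x$ that has not yet been redirected. Redirect $x$ to $y$.

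Call $p(x)^\alpha q(y)^{1-\alpha}$ the forward cost of $y$, and $q(y)^\alpha p(x)^{1-\alpha}$ its reverse cost.

In case (i), \eqref{eq:pair} on branch 2 bounds the reverse cost. Also $p(x)\le C^{1+v}q(y)$, so the forward cost exceeds the reverse cost by a factor of at most $C^{1+v}$. Costs of either kind therefore sum to at most $\Sigma_2$.

In case (ii), \eqref{eq:pair} on branch 3 shows that the forward costs sum to at most $\Sigma_3$.

The remaining costs are the reverse cost in case (ii) and both costs in case (iii). Each is at most $C^{1+|v|}q(y)$. In these two cases, either $0<v\le2$ or $\log q(y)\le m_p(2)$. Since $m_p(2)\le-a-k/C$, Hoeffding's inequality gives $q\{\log q\le m_p(2)\}\le e^{-k/C}$. As $C^{1+U}=e^{O(\sqrt k)}$, the remaining costs of either kind sum to at most $\Xi$.

Redirection only reduces the mass placed by Steps 1 and 2. So Minkowski's inequality gives the bound on $\|S/q\|_\alpha$. The last bound follows from \eqref{eq:keep} and from $S(y)\ge p(x)$ on $\cL$.
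\end{IEEEproof}

\section{Proofs of Theorems \ref{thm:rate} and \ref{thm:window} for $1<\alpha<\infty$}\label{app:window}

\subsection{Choice of Parameters}
In both achievability proofs we will have $nH(Q)\le a-\eta_0k$ for some $\eta_0>0$. By Hoeffding's inequality there is $\eta_1>0$ with
\[
p\{\imath_p\le a-\eta_0k/4\}\le e^{-\eta_1k},\qquad q\{\imath_q\ge a-\eta_0k/2\}\le e^{-\eta_1k}.
\]
By Cram\'er's theorem we can fix $0<\delta\le\min\{\eta_0/4,\eta_1/2\}$ so small that $p\{\imath_p\ge a+2\delta k\}\ge e^{-\eta_1k/2}$. Put
\[
\cH=\{\imath_p<nH(Q)+\delta k\},\qquad \cL=\{\imath_q>a+\delta k\},\qquad \zeta=e^{-\delta k/4}.
\]
On $\cL^c$ let $s=\omega q$, where $\omega=p(\cH^c)/q(\cL^c)=1+O(e^{-\eta_1k})$. We have $|\cH|\le e^{nH(Q)+\delta k}p(\cH)\le e^{nH(Q)-\eta_1k/2}$. By \eqref{eq:slope}, condition \eqref{eq:cond} holds for a small fixed $t_0$.

To check \eqref{eq:IT}, write $\imath=\imath_q(y_j)$. An input heavier than $\zeta s(y_j)$ has $\imath_p<\imath+\delta k/2$. There are three ranges.
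\begin{itemize}
\item If $\imath\le nH(Q)+\delta k/2$, the left side of \eqref{eq:IT} is zero.
\item If $nH(Q)+\delta k/2<\imath\le a-\eta_0k/2$, the left side tends to zero and the right side to one, uniformly.
\item If $a-\eta_0k/2<\imath\le a+\delta k$, subtract both sides from $p(\cH^c)$. The left side leaves at least $e^{-\eta_1k/2}$, and the right side leaves at most $2e^{-\eta_1k}$.
\end{itemize}
So \eqref{eq:IT} holds. Subject to \eqref{eq:room} when Step 3 is used, Lemma \ref{lem:code} now gives
\begin{equation}
\sD(k,n)\le C\Bigl(e^{-k/C}+\frac1K+\sum_{i\text{ active}}\bigl(\Sigma_i+\Sigma_i^{1/\alpha}\bigr)\Bigr).\label{eq:master}
\end{equation}

\subsection{Proof of Theorem \ref{thm:rate}}
If $R<R^*$, then $\Delta_i(t)\ge tk/C$ on every active branch. Take $K=\lceil e^{\delta'k}\rceil$ with $\delta'>0$ small. The active sums $\Sigma_i$ are then exponentially small. When Step 3 is used, \eqref{eq:room} holds because $R<R^*\le R_0$. Apply \eqref{eq:master}.

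If $R>R^*$, then $r_i(t)<R$ at some finite $t>0$ on an active branch. Apply Lemma \ref{lem:holder}.

\subsection{Proof of Theorem \ref{thm:window}}
\emph{Critical points:} As $R^*<R_1$, no critical point has $t=0$. On branches 1 and 3,
\[
tH_\beta(Q)\,k\,(r_i(t)-R^*)=-\frac1c\Lambda_p(1-ct)+\frac{R^*k}{n}\Lambda_q(1-t).
\]
By \eqref{eq:curv}, the second derivative of this function has a strictly negative limit at $t=1$ on branch 1, and at $t=1/c$ on branch 3. On an active branch the function is also nonnegative. So if one of these endpoints is critical, $r_i-R^*$ grows at least linearly away from it. In particular, no active $r_i$ is identically $R^*$. Each $r_i$ is analytic in the interior of $I_i$, and at $t=\infty$ it is analytic in $1/t$. Hence there are finitely many critical points, and the remaining ones are zeros of finite order.

Write $\xi=R^*k-\kappa\log k-n$. Since $\sD$ is monotone in $n$, we may assume $|\xi|\le\log k$. We have
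\begin{equation}
\Delta_i(t)=tH_\beta(Q)\bigl[\xi+\kappa\log k+k(r_i(t)-R^*)\bigr].\label{eq:split}
\end{equation}

\emph{Achievability:} Let $\xi\to\infty$ and fix $K$. When Step 3 is used, $R^*\le R_0$, so $M/N\to\infty$ and \eqref{eq:room} holds. Uniformly in $t\ge t_0/2$, we have $K^{C(1+t)}e^{-(\alpha-1)tH_\beta(Q)(\xi-1)}\to0$. To prove $\Sigma_i\to0$ on an active branch, it is therefore enough to bound
\begin{equation}
\sum_{t\in\cG_i,\ t\ge t_0/2}\exp\Bigl\{-(\alpha-1)tH_\beta(Q)\bigl[1+\kappa\log k+k(r_i(t)-R^*)\bigr]\Bigr\}\label{eq:lap}
\end{equation}
by a constant. The terms outside small fixed neighborhoods of the critical points contribute at most $C\sqrt ke^{-k/C}$. There are three kinds of neighborhoods.
\begin{itemize}
\item Near a finite critical endpoint, linear growth bounds the sum by a convergent geometric series.
\item Near a critical point at $\infty$, $r_i-R^*\ge t^{-l}/C$ for some integer $l\ge1$. Since $t+kt^{1-l}\ge k^{1/l}$, the sum is at most $C\sqrt k\exp\{-k^{1/l}/C\}$.
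\item Near an interior critical point $t^*$ of order $2d$, put $x=|t-t^*|$. By \eqref{eq:kappa}, each term is at most
\[
k^{-\frac{d-1}{2d}}\exp\{Cx\log k-kx^{2d}/C\}\le Ck^{-\frac{d-1}{2d}}\exp\{-kx^{2d}/(2C)\}.
\]
The last exponentials sum over the grid to $O(k^{\frac12-\frac1{2d}})$, so the total is bounded.
\end{itemize}
Thus \eqref{eq:master} gives $\limsup\sD\le C/K$. Let $K\to\infty$.

\emph{Converse:} Let $\xi\to-\infty$. If $\kappa=0$, take any critical point. If it is finite, Lemma \ref{lem:holder} and \eqref{eq:split} give $\sD\ge|\xi|/C$. If it is infinite, then $R^*=R_0$ and \eqref{eq:onto} applies.

If $\kappa>0$, take a critical point $t^*$ that attains \eqref{eq:kappa}. Within distance $k^{-1/(2d)}$ of it there are at least $k^{(d-1)/(2d)}/C$ points spaced as in Lemma \ref{lem:holder}. At each of them, \eqref{eq:split} gives
\[
(\alpha-1)\Delta_i(t)\le\frac{d-1}{2d}\log k+C-|\xi|/C.
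\]
So \eqref{eq:sumconv} yields $\sD\to\infty$.

These arguments apply along any subsequence of $k$, which gives the expansion of $n^*$.

\section{Proof of Theorem \ref{thm:gauss} for $\alpha\notin\{1,\infty\}$}\label{app:gauss}
In this appendix, constants may depend on $b$.

\emph{Converse:} Lemma \ref{lem:gconv} gives $\liminf\sD\ge G(b)$. Suppose $b>0$ and the problem is not regular. If there is a critical point with $t>0$, then Lemma \ref{lem:holder} or \eqref{eq:onto} gives $\sD\ge\sqrt k/C$. Otherwise $r_i(t)-R_1=O(t^2)$ near zero on some active branch. Lemma \ref{lem:holder} with $t=k^{-1/3}$ then gives $\sD\ge k^{1/6}/C$.

\emph{Achievability:} Fix $K$ and a large $T$. Put
\[
\cH=\{Z_p<-T\},\qquad\cL=\{Z_q>T\},\qquad t_0=\frac{T}{2C_2\sqrt k},\qquad\zeta=\frac1k.
\]
Since $|\cH|\le e^{a-T\sqrt k}$, \eqref{eq:slope} gives \eqref{eq:cond} when $T>2|b|H(Q)$. Let $F=\hat\ell_b\circ F_Q$, so that $F\ge F_P$. Define
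\[
g(z)=\begin{cases}F(-T)/F_Q(-T),&z\le-T,\\ h_b(F_Q(z)),&-T<z\le T.\end{cases}
\]
This function is monotone, bounded, and bounded away from zero. It satisfies $\int_{-\infty}^zg\,dF_Q=F(z)$ for $|z|\le T$. On $\cL^c$ put $s=\omega\,g(Z_q)\,q$, with $\omega$ chosen to give total mass $p(\cH^c)$. Then
\[
\omega\to\omega_T:=\frac{1-F_P(-T)}{F(T)}.
\]

We check \eqref{eq:IT}. Let $\Gamma(z)=\omega_T\int_{-\infty}^zg\,dF_Q$. For $|z|\le T$,
\[
\Gamma(z)\ge(1-F_P(-T))F_P(z)>F_P(z)-F_P(-T).
\]
By continuity there is $\delta>0$ such that $\Gamma(z)>F_P(z+\delta)-F_P(-T)$ on $[-T-\delta,T]$. Put $z=Z_q(y_j)$. An input heavier than $\zeta s(y_j)$ has $Z_p<z+\delta$. If $z<-T-\delta$, the left side of \eqref{eq:IT} is therefore zero. Otherwise it is at most $F_P(z+\delta)-F_P(-T)+o(1)$, while the right side is at least $\Gamma(z)-o(1)$. Both errors are uniform in $z$, because the functions involved are monotone and their limits are continuous. This proves \eqref{eq:IT}.

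For $\theta\in\{\alpha,1-\alpha\}$, the central limit theorem gives
\begin{equation}
\sum_{\cL^c}q\,(s/q)^\theta\to\omega_T^\theta\int_{-\infty}^Tg^\theta\,dF_Q,\label{eq:bulk}
\end{equation}
and $\omega_T\to1$ as $T\to\infty$.

If $\alpha<1$, the lower limit of the last integral as $T\to\infty$ is at least $\int h_b^\theta$. Since $S\ge(1-\zeta)s$, we obtain $\limsup\sD\le G(b)$. This value is finite.

If $\alpha>1$, the last integral is at most $\int h_b^\theta$ by Jensen's inequality. It remains to bound the other terms in Lemma \ref{lem:code}. We claim that, for large $T$ and on every active branch,
\begin{equation}
\Delta_i(t)\ge t\sqrt k/C\qquad\text{for }t\ge t_0/2.\label{eq:margin}
\end{equation}
For $b<0$ this follows from $r_i\ge R_1$. In the regular case $r_i(t)-R_1\ge\min\{t,1\}/C$, so $k(r_i(t)-R_1)\ge T\sqrt k/C$. This outweighs $b\sqrt k$ when $T$ is large.

By \eqref{eq:margin} and the spacing of the grid, $\Sigma_i\le K^Ce^{-T/C}$. Also $\limsup\Xi\le C(1-F_Q(T))$. When Step 3 is used, either $b<0$ and $R_1\le R_0$, or the problem is regular and $R_1<R_0$. In both cases \eqref{eq:room} holds.

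For fixed $T$ and $K$, Lemma \ref{lem:code} and \eqref{eq:bulk} show that $\sD$ is bounded. Hence $G(b)<\infty$ by Lemma \ref{lem:gconv}. Letting $k$, then $T$, then $K$ tend to infinity gives $\limsup\sD\le G(b)$.

\section{Proofs of Theorems \ref{thm:window} and \ref{thm:gauss} for $\alpha\in\{1,\infty\}$}

\subsection{Order One}
The converses follow from \eqref{eq:onto} and Lemma \ref{lem:gconv}. For achievability we compare with an order $\alpha'>1$ close to one, for which $c$ is small. We claim that at such an order,
\begin{equation}
r_1(t)\ge R_1+t/C,\qquad r_2(t)>\min\{R_0,R_1\}\ \ (0<t<\infty),\qquad r_3\ge R_0,\label{eq:near1}
\end{equation}
with strict inequality for $r_3$ at finite $t$. In proving this, constants do not depend on $\alpha'$. We use that $H_\gamma(P)$ and $H_\gamma(Q)$ decrease strictly in $\gamma$, with nonzero derivatives at $0$ and $1$.

On branch 1, $H_\gamma(P)\ge H(P)-Cct$ and $H_\beta(Q)\le H(Q)-t/C$.

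On branch 3, $H_\gamma(P)\ge H_0(P)+\min\{|\gamma|,1\}/C$ and $H_\beta(Q)\le H_0(Q)+C|\beta|$. Moreover $|\beta|\le(\alpha'-1)\min\{|\gamma|,1\}$.

On branch 2, write $H_{1/(1+t)}(P)=(1-\lambda_P(t))H(P)+\lambda_P(t)H_0(P)$, and likewise for $Q$. Both ratios $\lambda/(1-\lambda)$ lie between $t/C$ and $Ct$. So $\lambda_Q(ct)<\lambda_P(t)$ for small $c$, and
\[
r_2(t)>\frac{(1-\lambda_P)H(P)+\lambda_PH_0(P)}{(1-\lambda_P)H(Q)+\lambda_PH_0(Q)}\ge\min\{R_0,R_1\}.
\]
This proves \eqref{eq:near1}. Also $r_2'(0)>0$ once $c<\nu$.

It follows that $R^*$ is the same at orders $1$ and $\alpha'$. If $R^*<R_1$, all critical points at order $\alpha'$ have $t=\infty$, so $\kappa=0$. If the problem is regular at order one, it is regular at order $\alpha'$. The divergences are nondecreasing in the order, and $G(b)$ is finite at order $\alpha'$ in the relevant cases. So both achievability statements follow by letting $\alpha'\downarrow1$.

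\subsection{Order Infinity}
The converse arguments of Appendices \ref{app:window} and \ref{app:gauss} apply unchanged, with $\kappa=0$. For achievability, keep the choices of $\cH,\cL,s,t_0,\zeta$ made there, and fix $K$. Condition \eqref{eq:room} holds as before. By \eqref{eq:split} or \eqref{eq:margin}, on the active branches we have
\begin{equation}
\Delta_i(t)\ge\xi't\qquad\text{for }t\ge t_0/2,\label{eq:minf}
\end{equation}
where $\xi'=\xi/C$ or $\xi'=\sqrt k/C$. In both settings $\xi't_0$ can be made as large as we wish with $K$ fixed, by taking $k$ or $T$ large. The right side of \eqref{eq:pairinf} is then at most $e^{-\xi't/2}$ for $t\ge t_0/2$. When branch 1 is active, Step 1 therefore adds at most $e^{-\xi't_0/2}$ to $S/q$ at any output. This settles the forward measure. For the other two we replace Step 3.

\emph{Reverse measure:} Redirect $x_{Kj}$ to $y_j$ for each $y_j\in\cL$. Let $v>0$ solve $J_p(v)=Kj$. The input $x_{Kj}$ is at least as heavy as the lightest element of $W_p(v)$. If $v\ge1+t_0/2$, then \eqref{eq:pairinf} gives $p(x_{Kj})\ge q(y_j)$. Otherwise $Kj<J_p(1+t_0/2)$. Since $kt_0\to\infty$, we then have
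\[
\log p(x_{Kj})\ge m_p(1+t_0/2)-3L_0>m_p(1+t_0)>\log q(y_j).
\]
Thus $S\ge q$ on $\cL$.

\emph{Max measure:} We first show that, for $\tau=q(y)$ with $y\in\cL$,
\begin{equation}
p\{p\le\tau/K\}\ge(2K+1)\,q\{q\le\tau\}.\label{eq:tail}
\end{equation}
Comparisons of this kind, uniform over the tail, also underlie \cite{MPST}. By \eqref{eq:minf} on branches 2 and 3, $kH_\gamma(P)-nH_\gamma(Q)\ge\xi'$ for all $\gamma\in[-\infty,1/(1+t_0)]$. For finite $\gamma$ in this range, put $\lambda=1-\gamma\ge t_0/2$ and $L=L_0(1+1/\lambda)$.

The continuous function $\gamma\mapsto m_p(1/\gamma)+L$ exceeds $\log\tau$ at the right endpoint, by \eqref{eq:cond}. As $\gamma\to-\infty$ it tends to
\[
L_0-kH_{-\infty}(P)\le L_0-\xi'-nH_{-\infty}(Q)<\log(\tau/K).
\]
Choose $\gamma$ at which it equals $\log(\tau/K)$, and use the identity $\pi=e^{\lambda H_\gamma(\pi)}\pi^\lambda\pi_{1/\gamma}$. Apply \eqref{eq:low} to $p$, and apply \eqref{eq:up} to $q$ on intervals of length $1/\lambda$. This gives
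\begin{align*}
p\{p\le\tau/K\}&\ge C^{-1}\min\{1,L/\sqrt k\}\,(\tau e^{-2L}/K)^\lambda\,e^{\lambda kH_\gamma(P)},\\
q\{q\le\tau\}&\le C^{1+\lambda}\min\{1,L/\sqrt k\}\,\tau^\lambda\,e^{\lambda nH_\gamma(Q)}.
\end{align*}
The ratio is at least $K^{-C(1+\lambda)}e^{\lambda\xi'}$, which exceeds $2K+1$ when $\xi't_0$ is large. This proves \eqref{eq:tail}.

Each reserved input is at least as heavy as the next $K-1$ inputs. So the reserved inputs of mass at most $\tau/K$ have total mass at least
\[
\bigl(p\{p\le\tau/K\}-\tau\bigr)/K\ge2q\{q\le\tau\}.
\]
Now go through $\cL$ from the light end. Give each $y$ the lightest unused reserved inputs until it has received mass at least $q(y)$. By induction and the last inequality, the inputs of mass at most $q(y)/K$ do not run out. Hence $y$ receives between $q(y)$ and $(1+1/K)q(y)$.

On $\cL^c$, the ratio $S/q$ is controlled by \eqref{eq:keep} and by the property of Mapping 2. There $s/q$ equals $\omega$ in Appendix \ref{app:window}, and lies between $\omega\inf h_b$ and $\omega\sup h_b$ in Appendix \ref{app:gauss}. Since $\inf h_b\le1\le\sup h_b$, taking the limits in the same order as before proves both theorems.

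\section{Proof of Corollary \ref{cor}}
By Theorem \ref{thm:gauss} and the monotonicity of $\sD$ in $n$, it suffices to prove the following about $G$. It is nondecreasing, it is strictly increasing where it is positive and finite, and its limits at $-\infty$ and $+\infty$ are $0$ and $\infty$. We treat each direction of the divergence separately.

As $b\to\infty$, $\hat\ell_b(u)\to1$ for every $u>0$. Data processing onto $\{[0,u],(u,1]\}$, with $u$ small, shows that $G(b)\to\infty$.

Let $\alpha<\infty$, and take the strictly convex function $\phi$ of \eqref{eq:phi}. For $b<b'$ we have $\hat\ell_b\le\hat\ell_{b'}$, so \eqref{eq:kar} applied to a constant sequence gives monotonicity. If $G(b)>0$, then $\hat\ell_b$ is not linear, so it touches $\ell_b$ at an interior point. There $\ell_{b'}>\ell_b$, and hence $h_{b'}\ne h_b$. If $G(b')$ is finite, \eqref{eq:kar} and strict convexity give
\[
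\int\phi(h_b)\le\int\phi\Bigl(\frac{h_b+h_{b'}}2\Bigr)<\frac12\int\phi(h_b)+\frac12\int\phi(h_{b'}),
\]
so $G(b)<G(b')$.

As $b\to-\infty$, $\hat\ell_b(u)\to u$, so $h_b\to1$ almost everywhere. For $b\le-1$ and $T>0$, \eqref{eq:kar} gives $\int(\phi(h_b)-T)^+\le\int(\phi(h_{-1})-T)^+$. Since $G(-1)<\infty$, the functions $\phi(h_b)$ are uniformly integrable, and $G(b)\to0$.

Let $\alpha=\infty$. The forward value is $\log\sup_u\ell_b(u)/u$, and $R^*=R_1$ forces $\nu\le1$. If $\nu=1$, this value is $0$ for $b\le0$ and $\infty$ for $b>0$. If $\nu<1$, then $\ell_b(u)/u$ extends continuously to $[0,1]$, with endpoint values $0$ and $1$. A supremum above one is thus attained in the interior, where $\ell_b$ increases strictly with $b$. By Dini's theorem, the supremum tends to one as $b\to-\infty$. The reverse value $\log\sup_u(1-u)/(1-\ell_b(u))$ is handled in the same way, with $\nu\ge1$. \hfill$\blacksquare$

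\end{document}
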